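\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\kl}{\operatorname{kl}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\hat}{\widehat}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{A Short Proof of the Adaptive Sensing Bounds\\ for Structured Sparse Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sparse signal can be located at much lower amplitude when each measurement is chosen in the light of earlier ones, especially if its support has a known shape. T\'anczos and Castro quantified this gain for arbitrary sparse sets, unions of intervals, unions of stars and submatrices. We give a short, self-contained proof of their result. Our procedures keep one likelihood ratio for each entry and never restart it. The errors are then governed by independent variables with exponential tails, and the precision spent follows from Wald's identity, applied to the experiment as a whole. All the lower bounds come from one inequality. The explicit constants are at least as good as the original ones, and for sparse signals the adaptive upper and lower bounds agree to first order in all four classes.
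\end{abstract}

\section{Introduction}

Suppose that a few entries of a long vector are non-zero, and that we must find them by measuring single entries in noise, with a limited total precision. The non-zero entries often form a pattern, such as an interval, a star in a network, or a submatrix. How weak can the signal be if the measurements are chosen adaptively? How much stronger must it be if they are fixed in advance? T\'anczos and Castro \cite{TC} answered these questions. Their main result is a collection of necessary conditions and sufficient conditions on the signal magnitude, summarized in their Table~1. This paper proves it by a simpler route.

The procedure of \cite{TC} simulates a noiseless search, replacing each query by a fresh sequential likelihood ratio test (SLRT). Its analysis rests on a limit theorem for the error probabilities and the duration of such a test, which in turn needs a lemma on conditional overshoots. We make three changes.
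\begin{itemize}
\item A test is never restarted, only resumed. All errors at an entry are then controlled by one number, the largest excursion of its log-likelihood ratio in the wrong direction. No limit theorem for the tests is needed.
\item For stars and submatrices we test every entry lightly, instead of testing a random sample thoroughly. Costs add while the probabilities of a miss multiply, so a pattern with $s$ entries is noticed by spending a fraction $1/s$ of the usual effort on each entry. For unions of patterns, each entry found earns its neighbors a little more effort. This removes the random search, its truncation, the conditioning on correct answers, and the bookkeeping of partly explored stars.
\item The lower bounds compare two randomly chosen supports. We do not symmetrize or round the estimator, and we do not optimize over designs.
\end{itemize}

The sensing model is that of \cite{HCN,Castro}, and the SLRT is due to Wald \cite{Wald}. Entrywise SLRTs for unstructured supports are analyzed in \cite{MN}. Leaving an entry after very little negative evidence is an established idea in sequential search \cite{Zig,Lai,MTN}. The division into a search and a refinement, the grid for intervals, and the scan of a row and a column are taken from \cite{TC}. Our treatment of unions resembles Sellke's construction of an epidemic from exponential resistances \cite{Sellke}, and it ends with the counting of cuts familiar from random graph connectivity \cite{Gilbert}. The lower bounds combine the divergence computation of \cite{Castro} with the averaged form of Fano's method in \cite{GMS}; random supports are used for adaptive lower bounds in \cite{ACD}. The sequel \cite{CT} treats compressive measurements and reuses the SLRT analysis of \cite{TC}. We know of no other proof for the structured classes considered here.

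Section~\ref{sec:setting} states the result and Section~\ref{sec:procedure} describes the procedure. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the upper and lower bounds, and Section~\ref{sec:final} has closing comments. One elementary sum is bounded in the Appendix. All comparisons with \cite{TC} refer to its arXiv version, and no result of that paper is used in the proofs.

\section{Problem Setting}\label{sec:setting}

The signal has entries $x_i=\mu\1\{i\in S\}$, $i=1,\dots,n$, where $\mu>0$ is known and the support $S$ is not. The $j$th measurement is
\[
Y_j=x_{A_j}+\Gamma_j^{-1/2}W_j ,
\]
where $W_j$ is standard normal and independent of the past, of the location $A_j$ and of the precision $\Gamma_j$. An adaptive procedure chooses $(A_j,\Gamma_j)$, and when to stop, from the earlier data. A non-adaptive procedure makes these choices in advance. Both may use randomization. For each support under consideration we require
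\begin{equation}\label{eq:budget}
\E_S\sum_j\Gamma_j\le m .
\end{equation}
The parameters $\mu$ and $m$ enter all bounds through
\[
B=\mu^2m/2 .
\]

\subsection{Inference Goals}

An estimator $\hat S$ is judged by its \emph{Hamming risk} $\E_S|\hat S\triangle S|$ or by its \emph{error probability} $\P_S(\hat S\ne S)$. The first is at least the second. Throughout, $\delta\in(0,1)$.

The support is a disjoint union of \emph{pieces}, each of size $s$. We write $\C$ for the class of unions of at most $k$ disjoint pieces, where $1\le ks\le n$. There are four cases.
\begin{itemize}
\item \textbf{Sets:} $s=1$ and the pieces are single entries. (These are the $s$-sets of \cite{TC}, whose $s$ is our $k$.)
\item \textbf{Intervals:} a piece consists of $s$ consecutive entries.
\item \textbf{Stars:} the entries are the $n=\binom p2$ edges of a complete graph, and a piece consists of $s$ edges with a common vertex.
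\item \textbf{Submatrices:} the entries form an $n_1\times n_2$ matrix, $k=1$, and a piece is a product of a set of rows and a set of columns, with $s$ entries in all.
\end{itemize}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|c|c}
 & Non-adaptive & Adaptive\\[-8pt]
 & (necessary) & (necessary and sufficient)\\ \hline
sets & $\frac nm\log\frac nk$ & $\frac nm\log\frac k\eps$\\
intervals & $\frac n{sm}\log\frac n{ks}$ & $\frac n{sm}\log\frac{ks}\eps$\\
stars & $\frac nm\log\frac{\sqrt n}{ks}$ & $\frac n{sm}\log\frac{ks}\eps$\\
submatrices & $\frac n{\sqrt s\,m}\log\frac ns$ & $\frac n{sm}\log\frac s\eps$
\end{tabular}
\caption{Thresholds for $\mu^2/2$, up to a factor $1+o(1)$.}\label{table}
\end{table}

\begin{theorem}\label{thm}
Let $n\to\infty$ with $ks=o(\sqrt n)$ and $\eps\to0$. For submatrices let $n_1=n_2$.
\begin{enumerate}
\item[(a)] There is an adaptive procedure with Hamming risk at most $\eps$ on $\C$ as soon as $B\ge(1+o(1))\frac ns\log\frac{ks}\eps$.
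\item[(b)] If a non-adaptive procedure has error probability at most $\eps$ on the unions of exactly $k$ pieces, then $\mu^2/2$ is at least $1-o(1)$ times the non-adaptive entry of Table~\ref{table}. For submatrices we take $s$ to be a square here, as \cite{TC} does.
\item[(c)] If an adaptive procedure has Hamming risk at most $\eps$ on the unions of $k$ or $k-1$ pieces, then $B\ge(1-o(1))\frac ns\log\frac{ks}\eps$.
\end{enumerate}
\end{theorem}

Letting $\eps$ tend to zero slowly gives Table~1 of \cite{TC}, with $\log$ in place of $\log^2$ in the sufficient conditions for stars and submatrices. We do not claim this rate as new, since \cite[Remark~1]{CT} describes the necessary conditions as also sufficient. The theorem follows from non-asymptotic bounds, which we compare with those of \cite{TC} as we go.

\section{A General Adaptive Sensing Procedure}\label{sec:procedure}

Fix a level $a>0$ and a small precision $\Gamma$, to be used for every measurement. For each entry $i$ let $Z_i$ be the sum of $\Gamma\mu(Y_j-\mu/2)$ over all measurements made so far at $i$. This is the log-likelihood ratio of $i\in S$ against $i\notin S$. There is only one operation.
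\begin{quote}
To \emph{probe $i$ to depth $b>0$}, measure entry $i$ for as long as $-b<Z_i<a$. If the probe ends with $Z_i\ge a$, the entry is \emph{accepted}.
\end{quote}
An entry that was not accepted may later be probed to a greater depth, and $Z_i$ then continues from its current value.

A \emph{scheme} is a deterministic rule, not depending on $\Gamma$, that makes a bounded number of probes. It chooses each probe from the outcomes (accepted or not) of the earlier ones. Let $F$ be the set of accepted entries, and let $b_i$ be the greatest depth to which $i$ has been probed, with $b_i=0$ if it has not been probed. The \emph{charge} of a completed run is
\[
K=a\,|F\cap S|+\sum_{i\notin F}b_i .
\]
For $S\in\C$ we have
\begin{equation}\label{eq:charge}
K<ks\,a+\sum_{i=1}^n b_i .
\end{equation}
The inequality is strict because either $F$ is empty or $K$ omits a positive depth.

\section{Performance Upper Bounds}\label{sec:upper}

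\subsection{Analysis of the Probes}

Fix $S$. We may draw in advance an infinite sequence of independent measurements of each entry, and reveal them in order as they are requested. This does not change the law of the data. Put $\gamma=\Gamma\mu^2/2$, and let $X_i=Z_i$ for $i\in S$ and $X_i=-Z_i$ for $i\notin S$. Write $X_i(t)$ for the value of $X_i$ after $t$ measurements of entry $i$. These are independent random walks with $\mathcal N(\gamma,2\gamma)$ steps. They tend to $+\infty$, so every probe ends. Define
\[
D_i=\max_{t\ge0}\,\bigl(-X_i(t)\bigr).
\]

\begin{lemma}\label{lem:error}
The variables $D_i$ are independent, and $\P_S(D_i\ge y)\le e^{-y}$ for $y\ge0$. In any scheme, $D_i\ge a$ for $i\in F\setminus S$, and $D_i\ge b_i$ for $i\in S\setminus F$.
\end{lemma}

\begin{proof}
The process $e^{-X_i(t)}$ is a non-negative martingale of mean one, so the tail bound is the maximal inequality. If $i\in F\setminus S$, then $-X_i=Z_i$ has reached $a$. If $i\in S\setminus F$, then $-X_i=-Z_i$ has reached $b_i$.
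\end{proof}

\begin{lemma}\label{lem:cost}
Suppose that $K<B$ for every $S\in\C$ and every sequence of outcomes. If $\Gamma$ is small enough, the scheme satisfies \eqref{eq:budget} for all $S\in\C$.
\end{lemma}

\begin{proof}
There are finitely many supports and sequences of outcomes, so $K\le K^*<B$ for a constant $K^*$ not depending on $\Gamma$. Let $T$ be the total number of measurements and put $\tau=\gamma\E_ST$. We must show that $\tau\le B$. Entry $i$ is measured only while $X_i<c$, where $c$ is the largest of $a$ and the possible depths. Hence $\E_ST\le n\sum_t\P_S(X_1(t)<c)$, which is finite by the Gaussian tail bound.

Let $\xi_1,\dots,\xi_T$ be the steps taken by the walks, in order of time, and let $\Delta=\max_j|\xi_j|$. At the end of the run,
\[
X_i\le a+\Delta\ \text{ for } i\in F\cap S,\qquad
X_i\le b_i+\Delta\ \text{ for } i\notin F\cup S,\qquad
X_i\le0\ \text{ otherwise}.
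\]
Therefore $\sum_j\xi_j=\sum_iX_i\le K^*+n\Delta$. Given the past, each $\xi_j$ is $\mathcal N(\gamma,2\gamma)$, with fourth moment at most $25\gamma^2$ when $\gamma\le1$. Wald's identity gives $\E_S\sum_j\xi_j=\tau$ and $\E_S\Delta^4\le\E_S\sum_j\xi_j^4\le25\gamma\tau$. Thus
\[
\tau\le K^*+n(25\gamma\tau)^{1/4}.
\]
If $\tau>B$, dividing by $\tau$ gives $1\le K^*/B+n(25\gamma/B^3)^{1/4}$, which is false for small $\gamma$.
\end{proof}

\subsection{Analysis of the Classes}

It remains to choose the depths. Each proposition below asserts that there is a procedure satisfying \eqref{eq:budget} and the stated error bound for every $S\in\C$. In each proof the budget follows from Lemma~\ref{lem:cost} and the error bound from Lemma~\ref{lem:error}.

\subsubsection{Sets}

\begin{proposition}\label{prop:sets}
Let $0<\eps<2k$. For sets, Hamming risk at most $\eps$ is attainable if
\[
B\ge n\log\frac{2k}\eps+k\log\frac{2n}\eps .
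\]
\end{proposition}

\begin{proof}
Take $a=\log(2n/\eps)$, probe every entry to depth $b=\log(2k/\eps)$, and return $F$. By \eqref{eq:charge}, $K<ka+nb\le B$. The risk is at most $ne^{-a}+ke^{-b}=\eps$.
\end{proof}

This is Proposition~2 of \cite{TC}.

\subsubsection{Unions of intervals}

\begin{proposition}\label{prop:intervals}
For intervals, error probability at most $\delta$ is attainable if
\[
B\ge\frac ns\log\frac{2k}\delta+ks\log\frac{2n}\delta .
\]
\end{proposition}

\begin{proof}
Take $a=\log(2n/\delta)$. Probe the multiples of $s$ to depth $b=\log(2k/\delta)$, stopping early if $k$ of them are accepted. For each accepted multiple $g$, probe the rest of the block $\{g-s+1,\dots,g\}$ to depth $a$. If $h\le k$ multiples are accepted, then $K\le hsa+(n/s-h)b<ksa+nb/s\le B$.

Each interval contains exactly one multiple of $s$. So, except with probability $ne^{-a}+ke^{-b}=\delta$, we have $D_i<a$ for all $i$ and $D_g<b$ for all multiples $g\in S$. Every probe then gives the correct answer, and $S$ can be read off from left to right. Indeed, the interval containing $g$ starts at the first accepted entry of the block of $g$ that is not in the preceding interval.
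\end{proof}

Propositions~4 and~5 of \cite{TC} have the same condition with $4n$ in place of $2n$.

\subsubsection{One star or one submatrix}

Call two edges \emph{neighbors} if they share a vertex, and two matrix entries neighbors if they share a row or a column. Every entry has $d$ neighbors, where $d=2(p-2)\le\sqrt{8n}$ for stars and $d=n_1+n_2-2$ for submatrices. A piece is determined by any one of its entries together with the neighbors of that entry that lie in the piece.

\begin{proposition}\label{prop:one}
For stars or submatrices with $k=1$, error probability at most $\delta$ and Hamming risk at most $2s\delta$ are attainable if
\[
B\ge\frac ns\log\frac2\delta+s\log\frac{4n}\delta+d\log\frac{4s}\delta .
\]
\end{proposition}

\begin{proof}
Take $a=\log(4n/\delta)$. Probe the entries in turn to depth $b=\frac1s\log\frac2\delta$ until one is accepted, and then probe its neighbors to depth $b'=\log(4s/\delta)$. Return the piece determined by the answers, or $\emptyset$ if there is none. By \eqref{eq:charge}, $K<sa+nb+db'\le B$.

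The estimate is correct unless an entry outside $S$ is accepted, or $S$ is a piece and $D_i\ge b$ for all $i\in S$, or $D_i\ge b'$ for some $i\in S$. These events have total probability at most $ne^{-a}+e^{-sb}+se^{-b'}=\delta$. Finally, $|\hat S\triangle S|\le2s$.
\end{proof}

Propositions~6 and~8 of \cite{TC} require $B\ge\frac ns\log^2\frac4\delta+s\log\frac{8n}\delta+d'\log\frac{8s}\delta$, with $d'=\sqrt{8n}$ and $d'=n_1+n_2$ respectively. Each of these terms is larger than ours.

\subsubsection{Unions of stars}

The only property of stars needed here is that any two entries of a piece are neighbors. We therefore state the result for an arbitrary symmetric neighbor relation. It also covers sets, with $d=0$, and intervals, with $d=2(s-1)$, if entries at distance less than $s$ are called neighbors.

\begin{proposition}\label{prop:unions}
Suppose that every entry has at most $d$ neighbors, and that any two entries of a piece are neighbors. Then error probability at most $\delta$ and Hamming risk at most $2s\delta$ are attainable if
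\[
B\ge\frac ns\log\frac{8k}\delta+ks\log\frac{8n}\delta+kd\log\frac{8ks}\delta .
\]
\end{proposition}

\begin{proof}
Put $\eta=\delta/(8k)$, $a=\log(8n/\delta)$, $b=\frac1s\log\frac1\eta$ and $\lambda=\frac1s\log\frac s\eta$. Let $\nu_i$ be the current number of accepted neighbors of $i$. The scheme is as follows.
\begin{quote}
While $|F|<ks$ and some $i\notin F$ has $b_i<b+\lambda\nu_i$, probe the first such $i$ to depth $b+\lambda\nu_i$. Then return $F$.
\end{quote}
Each entry is probed at most $ks$ times. Since $\sum_i\nu_i\le d|F|\le dks$, \eqref{eq:charge} gives $K<ksa+nb+\lambda dks\le B$.

Fix a decomposition of $S$ into pieces. Call a piece $P$ \emph{blocked} if it has a non-empty subset $U$ such that $D_i\ge b+\lambda(s-|U|)$ for all $i\in U$. By independence, a union bound over $U$, and Lemma~\ref{lem:sum} of the Appendix,
\[
\P_S(P\text{ is blocked})\le\sum_{j=1}^s\binom sj\eta^{j/s}\Bigl(\frac\eta s\Bigr)^{j(s-j)/s}\le7\eta .
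\]
So the number $R$ of blocked pieces has mean at most $7\delta/8$. Also $\E_S|F\setminus S|\le ne^{-a}=\delta/8$.

If the scheme stops with $|F|=ks$, then $|S\setminus F|\le|F\setminus S|$. Otherwise, every piece $P\not\subseteq F$ is blocked, as witnessed by $U=P\setminus F$: each $i\in U$ has at least $s-|U|$ accepted neighbors, so $D_i\ge b_i\ge b+\lambda(s-|U|)$. In both cases
\[
|F\triangle S|\le2|F\setminus S|+sR .
\]
Thus the risk is at most $2s\delta$, and $\P_S(F\ne S)\le\E_S(|F\setminus S|+R)\le\delta$.
\end{proof}

Proposition~7 of \cite{TC} assumes $k<s$. Its condition is ours with $\sqrt{8n}$ in place of $d$, and with $(1+\delta k)L^2$ in place of $\log(8k/\delta)=L+\log2$, where $L=\log(4k/\delta)>1.38$. That condition implies ours. Indeed, $L^2>L+\log2$ if $L\ge1.5$, and otherwise $\delta k>0.89$, so that $(1+\delta k)L^2>3>L+\log2$.

\begin{proof}[Proof of Theorem~\ref{thm}(a)]
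Use Proposition~\ref{prop:one} for submatrices and Proposition~\ref{prop:unions} for the other classes, with $\delta=\eps/(2s)$. In each case $d=O(\sqrt n)$, and it suffices that
\[
B\ge\frac ns\log\frac{16ks}\eps+ks\log\frac{16ns}\eps+kd\log\frac{16ks^2}\eps .
\]
Put $\ell=\log(ks/\eps)\to\infty$ and $\theta=ks/\sqrt n\to0$. Divided by $n/s$, the three terms are at most $\ell+O(1)$, $\theta^2\bigl(2\log(1/\theta)+O(\ell)\bigr)$ and $O(\theta\ell)$. Their sum is $(1+o(1))\ell$.
\end{proof}

For intervals $d<2s$, so the last two terms are $O(ks(\log n+\ell))$. The conclusion therefore also holds when $ks^2\log n=o(n\log k)$, which is the range of \cite[Corollary~3]{TC}.

\section{Lower Bounds}\label{sec:lower}

Fix a procedure. For a set $U$ of entries let
\[
w_S(U)=\frac{\mu^2}2\,\E_S\sum_j\Gamma_j\1\{A_j\in U\}.
\]
This is additive in $U$, and \eqref{eq:budget} says that its total mass is at most $B$. Let $\kl(u,v)$ be the Kullback--Leibler divergence between Bernoulli laws of means $u$ and $v$. We use the inequalities of Fano, Bretagnolle--Huber and Pinsker \cite[Chapter~2]{Tsybakov} in the forms
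\begin{equation}\label{eq:kl}
\kl(u,v)\ge u\log\frac1v-\log2,\qquad
\kl(u,v)\ge\log\frac1{2(1-u+v)},\qquad
\kl(u,v)\ge2(u-v)^2 .
\end{equation}

\begin{lemma}\label{lem:kl}
Choose at random, from a finite list, two supports $S,S'$ and an event $E$ determined by the data and $\hat S$. Let $u$ and $v$ be the averages of $\P_S(E)$ and $\P_{S'}(E)$. Then $\kl(u,v)$ is at most the average of $w_S(S\triangle S')$.
\end{lemma}

\begin{proof}
Given the past, the choice of $(A_j,\Gamma_j)$ has the same law under $S$ and $S'$. Given also this choice, the two laws of $Y_j$ have divergence $\frac12\mu^2\Gamma_j\1\{A_j\in S\triangle S'\}$. Apply the chain rule to the first $t$ measurements and let $t\to\infty$. This shows that the divergence of $\P_S$ from $\P_{S'}$ is $w_S(S\triangle S')$. By data processing it is at least $\kl(\P_S(E),\P_{S'}(E))$. Now average, using the joint convexity of $\kl$.
\end{proof}

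\subsection{Non-Adaptive Sensing}

\begin{proposition}\label{prop:nonadaptive}
Let $\D$ be a class of $M$ supports such that each entry lies in at most $\pi M$ of them. If a non-adaptive procedure has error probability at most $\eps<1$ on $\D$, then
\[
\pi B\ge(1-\eps)\log M-\log2 .
\]
\end{proposition}

\begin{proof}
Take $S$ uniform in $\D$, $S'=\emptyset$ and $E=\{\hat S=S\}$. Then $u\ge1-\eps$ and $v\le1/M$. The measure $w_S$ does not depend on $S$, so the average of $w_S(S)$ is at most $\pi B$. Apply Lemma~\ref{lem:kl} and Fano's inequality.
\end{proof}

With $y=(1-2\eps)\log(M-1)$, Proposition~10 of \cite{TC} asserts that $\pi B>y/4$ for symmetric classes when $y\ge1+\sqrt2$. This follows from ours, because then $y-\log2>y/4$. The subclasses below are those of \cite[Proposition~11]{TC}.

\begin{proof}[Proof of Theorem~\ref{thm}(b)]
Apply Proposition~\ref{prop:nonadaptive} to the following classes.
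\begin{itemize}
\item For sets and intervals, take the unions of $k$ out of $N=\lfloor n/s\rfloor$ disjoint pieces. Then $M=\binom Nk$ and $\pi=k/N$.
\item For stars, take the unions of $k$ vertex-disjoint stars. Every set of $k(s+1)$ vertices is the vertex set of such a union, so $M\ge\binom p{k(s+1)}$. By symmetry $\pi=ks/n$.
\item For submatrices, take those of shape $\sqrt s\times\sqrt s$. Then $M=\binom{n_1}{\sqrt s}\binom{n_2}{\sqrt s}$ and $\pi=s/n$.
\end{itemize}
In each case $M\to\infty$, and the inequality $\log\binom qr\ge r\log(q/r)$ gives the entry in Table~\ref{table}.
\end{proof}

\subsection{Adaptive Sensing}

Fix a family of $N\ge k$ pairwise disjoint pieces. For sets and intervals we can take $N=\lfloor n/s\rfloor$. For submatrices, cutting up the rows gives $N=n_1\lfloor n_2/s\rfloor$, and a tiling gives $N=n/s$ when one exists. For stars, remove stars from the complete graph until all degrees are below $s$. At most $p(s-1)/2$ edges remain, so $N\ge p(p-s)/(2s)$.

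\begin{proposition}\label{prop:adaptive}
If a procedure has Hamming risk at most $\eps$ on the unions of $k$ or $k-1$ of these pieces, then
\[
B\ge(N-k+1)\log\frac{ks\,(N-k+1)}{2\eps\,(N+1)} .
\]
\end{proposition}

\begin{proof}
Let $S$ be the union of $k-1$ pieces of the family chosen uniformly, let $P$ be uniform among the other $N-k+1$ pieces, and let $i$ be uniform in $P$. Take $S'=S\cup P$ and $E=\{i\notin\hat S\}$.

Given $S$, the average of $w_S(P)$ is at most $B/(N-k+1)$, and $i$ is uniform on $s(N-k+1)$ entries outside $S$. Given $S'$, the entry $i$ is uniform on the $ks$ elements of $S'$. The bound on the risk therefore gives
\[
(1-u)+v\le\frac\eps{s(N-k+1)}+\frac\eps{ks}=\frac{\eps\,(N+1)}{ks\,(N-k+1)} .
\]
Apply Lemma~\ref{lem:kl} and the Bretagnolle--Huber inequality.
\end{proof}

Replacing $N-k+1$ by $N-k$ gives Proposition~12 of \cite{TC}. Replacing also $2\eps$ by $8\eps$ gives its Propositions~14(ii), 15, 17 and~19(ii).

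\begin{proof}[Proof of Theorem~\ref{thm}(c)]
When $ks=o(\sqrt n)$, the families above have $N=(1-o(1))n/s$ and $k=o(N)$. Proposition~\ref{prop:adaptive} gives $B\ge(1-o(1))\frac ns\bigl(\log\frac{ks}\eps-O(1)\bigr)$.
\end{proof}

This completes the proof of the theorem. The supplementary bounds of \cite{TC} on the error probability for a single piece also follow from Lemma~\ref{lem:kl}. As in the proofs there, the budget is imposed at $S=\emptyset$ as well.

\begin{proposition}\label{prop:probability}
Let $N\ge2$ and $0<\eps\le1-1/N$. Suppose that \eqref{eq:budget} holds at $\emptyset$ and that the error probability is at most $\eps$ at each of the $N$ pieces. Then $B\ge2N(1-\eps-1/N)^2$. If the error probability is also at most $\eps$ at $\emptyset$, then $B\ge N\log\frac1{2\eps}$.
\end{proposition}

\begin{proof}
Take $S=\emptyset$, $S'$ uniform among the pieces, and $E=\{\hat S=S'\}$. Then $\kl(u,v)\le B/N$, with $u\le1/N$ and $v\ge1-\eps$. Pinsker's inequality gives the first claim. For the second we may assume that $\eps\le1/2$. Now $u\le\eps/2$, so
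\[
\frac BN\ge\kl\Bigl(\frac\eps2,1-\eps\Bigr)
=\log\frac1{2\eps}+\kl\Bigl(\frac\eps2,\frac12\Bigr)-\frac\eps2\log\frac{1-\eps}\eps
\ge\log\frac1{2\eps}+\frac{(1-\eps)^2}2-\frac{1-2\eps}2\ge\log\frac1{2\eps}.\qedhere
\]
\end{proof}

The second claim gives Propositions~14(i) and~19(i) of \cite{TC}. The first gives the bound $B\ge N(1-\eps)^2/4$ of its Propositions~13, 16 and~18 whenever $\eps\le1-2/N$. Those three are stated for every $\eps$, but some restriction is needed: for $s=1$, a blind guess has error probability $1-1/n$ however small $\mu$ is.

\section{Final Remarks}\label{sec:final}

The upper and lower bounds use the same unit of cost. By Lemma~\ref{lem:cost}, driving the log-likelihood ratio of a zero entry down to $-b$ uses about $b$ of the total $B$. By Lemma~\ref{lem:error}, doing so misses a non-zero entry with probability at most $e^{-b}$. Lemma~\ref{lem:kl} shows that no procedure has a substantially better rate of exchange, and this is why the leading constants agree.

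Proposition~\ref{prop:unions} applies to disjoint unions of $s$-cliques in any graph of maximum degree $d$. As in \cite{TC}, the procedures need $\mu$, $s$ and $k$, they use many measurements of small precision, and they meet the budget in expectation. We make no claim that the lower-order terms are optimal.

\appendix
\section*{Appendix}

\begin{lemma}\label{lem:sum}
For every integer $s\ge1$ and $0<\eta\le1/8$,
\[
\sum_{j=1}^s\binom sj\eta^{j/s}\Bigl(\frac\eta s\Bigr)^{j(s-j)/s}\le7\eta .
\]
\end{lemma}

\begin{proof}
The $j$th term equals $\eta\cdot\binom sj s^{-j(s-j)/s}\cdot\eta^{(j-1)(s-j)/s}$, which is $\eta$ for $j=s$. For $j<s$ put $r=\min(j,s-j)$, so that $1\le r\le s/2$. Then $(j-1)(s-j)\ge(r-1)(s-r)$, so the last factor is at most $8^{-(r-1)/2}$.

For the middle factor, $t^{1/t}\le e^{1/e}<1.45$ gives $s^{r/s}=r^{r/s}(s/r)^{r/s}\le1.45\sqrt r$. Since $\binom sr\le s^r/r!$ and $r!\ge r^{r/2}$,
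\[
\binom sr s^{-r(s-r)/s}\le\frac{(s^{r/s})^r}{r!}\le1.45^r .
\]
Each $r$ arises from at most two values of $j$. The sum is therefore at most
\[
\eta\Bigl(1+2\sum_{r\ge1}1.45^r\,8^{-(r-1)/2}\Bigr)=\eta\Bigl(1+\frac{2.9}{1-1.45/\sqrt8}\Bigr)<7\eta .\qedhere
\]
\end{proof}

\end{document}
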